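\documentclass[12pt]{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{constr}{Construction}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\title{Sharp Error Terms for Perfect Packings in Quasirandom Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a linear $k$-uniform hypergraph. Lenz and Mubayi proved that a large $(p,\mu)$-dense
$k$-uniform hypergraph with minimum degree $\alpha\binom{n}{k-1}$ has a perfect $F$-packing, provided
that $v(F)\mid n$ and $\mu$ is small in terms of $p$ and $\alpha$. We ask how large $\mu$ can be.
Assuming no upper bound on edge counts, we show that $\mu=\eps p^{\ell+1}\min\{1,\alpha/p\}^d$
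suffices. Here $\ell$ is the maximum edge degree of $F$ (or $1$ if that is zero), $d\le k$, and $\eps$
depends only on $F$; the number of vertices need only be polynomial in $1/(p\alpha)$. For small
$\alpha\le p$ this is the correct order of magnitude for an edge, for $K_3$ and for $K_4$. For
forests the correct order is $p\alpha$. For every $F$, linear or not, we reduce the problem for
$\alpha\le p$, up to constant factors, to that of covering a single vertex. Finally, for fixed $p$ and
$\alpha\to0$, we show that the largest admissible $\mu$ is $(1+o(1))p\alpha/(k-1)$ for perfect
matchings and $(1+o(1))p\alpha^2$ for triangles.
\end{abstract}

\section{Introduction}

We call a $k$-uniform hypergraph a \emph{$k$-graph}. For a $k$-graph $H$ we write $v(H)$ for the number
of vertices, $|H|$ for the number of edges, and $\delta(H)$ for the least number of edges through a
vertex. It is \emph{linear} if no two edges have two common vertices. A \emph{perfect $F$-packing} of
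$H$ is a family of vertex-disjoint copies of $F$ covering $V(H)$. When $F$ is the single edge $K_k^k$,
this is a \emph{perfect matching}. We always assume that $F$ has an edge, and we put $f=v(F)$.

A large minimum degree forces perfect packings. A much smaller degree is enough if the edges are
evenly distributed in the following one-sided sense.

\begin{definition}
Let $H$ be a $k$-graph on $n$ vertices. For $X_1,\dots,X_k\subseteq V(H)$, let $e(X_1,\dots,X_k)$ count
the tuples in $X_1\times\dots\times X_k$ whose entries form an edge. We call $H$
\emph{$(p,\mu)$-dense}, or an \emph{$(n,p,\mu)$ $k$-graph}, if
\[
 e(X_1,\dots,X_k)\ge p|X_1|\cdots|X_k|-\mu n^k
\]
for all $X_1,\dots,X_k$. If moreover $\delta(H)\ge\alpha\binom{n}{k-1}$, we call $H$ an
\emph{$(n,p,\mu,\alpha)$ $k$-graph}.
\end{definition}

For graphs, the next theorem follows from the Blow-up Lemma~\cite{KSS}.

\begin{thm}[Lenz--Mubayi~\cite{LM}]\label{thm:LM}
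For every linear $k$-graph $F$ and all $p,\alpha\in(0,1)$ there are $\mu>0$ and $n_0$ such that every
$(n,p,\mu,\alpha)$ $k$-graph with $n\ge n_0$ and $f\mid n$ has a perfect $F$-packing.
\end{thm}

Let $\mu_F(p,\alpha)$ be the supremum of those $\mu\in(0,1)$ for which all sufficiently large
$(n,p,\mu,\alpha)$ $k$-graphs with $f\mid n$ have a perfect $F$-packing, with $\sup\emptyset=0$. Define
$\nu_F(p,\alpha)$ in the same way, but ask only that every vertex lie in a copy of $F$. Clearly
$\mu_F\le\nu_F$. Theorem~\ref{thm:LM} says that $\mu_F$ is positive for linear $F$, and we study its
size.

\begin{problem}\label{prob}
Determine $\mu_F(p,\alpha)$.
\end{problem}

For $\alpha=p$, the proof in~\cite{LM} gives a power of $p$ whose exponent has order $f^2|F|$. Ding,
Han, Sun, Wang and Zhou~\cite{DHSWZ} showed, for any $F$, that $\mu_F$ is everywhere positive if and
only if $\nu_F$ is; see also Lang~\cite{Lang}. These results are qualitative.

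The best quantitative results assume in addition an \emph{upper} bound on $e(X_1,\dots,X_k)$, and take
$\alpha$ of order $p$. Let $\Delta'(F)$ be the maximum degree of the line graph of $F$, and let
$\mathrm{degen}(F)$ be its degeneracy. In this two-sided setting H\`an, Han and Morris~\cite{HHM} found
perfect $F$-packings, for linear $F$, with an error term of order
\[
 p^{\,\mathrm{degen}(F)+\Delta'(F)+k+1}.
\]
For graph cliques $K_r$, Morris~\cite{Morris} proved a theorem on bijumbled graphs that corresponds to
an error term of order $p^{2r-3}$.

Our main theorem keeps the one-sided hypothesis of Theorem~\ref{thm:LM}. For a linear $k$-graph $F$
put $\ell=\max\{1,\Delta'(F)\}$. Let $d$ be the least positive integer for which $F$ has a vertex $r$
such that every edge avoiding $r$ meets at most $d$ of the edges through $r$. By linearity $d\le k$. We
call $F$ a \emph{forest} if its edges can be ordered so that each has at most one vertex in the union
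of the earlier ones.

\begin{thm}\label{thm:main}
For every linear $k$-graph $F$ there are $\eps,C>0$ such that the following holds for all
$p,\alpha\in(0,1)$. If $H$ is an $(n,p,\mu,\alpha)$ $k$-graph with $f\mid n$,
\[
 n\ge\Big(\frac{2}{p\alpha}\Big)^{C}\qquad\text{and}\qquad
 \mu\le\eps\,p^{\ell+1}\min\Big\{1,\frac{\alpha}{p}\Big\}^{d},
\]
then $H$ has a perfect $F$-packing. If $F$ is a forest, the condition on $\mu$ can be relaxed to
$\mu\le\eps p\alpha$.
\end{thm}

Thus $p$ and $\alpha$ may be as small as a fixed negative power of $n$. In that range
Theorem~\ref{thm:main} removes the upper bound hypothesis from the theorems of~\cite{HHM}
and~\cite{Morris}. It also lowers the exponent of~\cite{HHM} to $\ell+1$, which for perfect matchings
is a drop from $k+1$ to $2$. The following upper bounds show that little more is possible.

\begin{thm}\label{thm:upper}
Let $F$ be a $k$-graph with no isolated vertices, let $0<p<1$, and let $0<\alpha\le 1/(4kf)$.
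\begin{itemize}
\item[(i)] We have $\mu_F(p,\alpha)\le kfp\alpha$.
\item[(ii)] If $k=2$ and every vertex of $F$ is in a triangle, then $\mu_F(p,\alpha)\le p\alpha^2$. For
each $k$ there is a linear $k$-graph $F$ with $\mu_F(p,\alpha)\le p\alpha^k$.
\item[(iii)] We have $\mu_{K_3}(p,\alpha)=O(p^3)$ and $\mu_{K_4}(p,\alpha)=O(p^3\alpha^2)$.
\end{itemize}
\end{thm}

Under the assumptions of Theorem~\ref{thm:upper}, and with constants depending only on $F$, the two
theorems give
\begin{align*}
 \mu_F(p,\alpha)&=\Theta(p\alpha) &&\text{for every forest $F$},\\
 \mu_{K_3}(p,\alpha)&=\Theta\big(p\min\{p,\alpha\}^2\big),\\
 \mu_{K_4}(p,\alpha)&=\Theta(p^3\alpha^2) &&\text{for $\alpha\le p$}.
\end{align*}
For fixed $p$, they also show that the exponent $d$ of $\alpha$ is best possible for every graph without
isolated vertices, and that the value $d=k$ is needed for some linear $k$-graph.

For other $F$, the only remaining difficulty is to cover one vertex. This holds without linearity,
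and is a quantitative form of the theorem of~\cite{DHSWZ}.

\begin{thm}\label{thm:cover}
For every $k$-graph $F$ and $\eta\in(0,1)$ there is $\eps>0$ such that, for all $p,\alpha\in(0,1)$,
\[
 \mu_F(p,\alpha)\ge\min\big\{\eps p\alpha,\ \eps\,\nu_F(p,p/2),\
 (1-\eta)\,\nu_F(p,(1-\eta)\alpha)\big\}.
\]
\end{thm}

The function $\nu_F$ is nondecreasing in $\alpha$. So if $F$ has no isolated vertices and
$\alpha\le\min\{p,1/(4kf)\}$, then for some $\eps=\eps(F)>0$,
\[
 \eps\min\{p\alpha,\nu_F(p,\alpha/2)\}\ \le\ \mu_F(p,\alpha)\ \le\ \min\{kfp\alpha,\nu_F(p,\alpha)\}.
\]

Our last result gives the leading constant in the two most basic cases.

\begin{thm}\label{thm:exact}
Fix $k\ge2$ and $0<p<1$. As $\alpha\to0$,
\[
 \mu_{K_k^k}(p,\alpha)=(1+o(1))\frac{p\alpha}{k-1}\qquad\text{and}\qquad
 \mu_{K_3}(p,\alpha)=(1+o(1))p\alpha^2 .
\]
\end{thm}

Two questions remain open. First, we do not determine the order of $\nu_F$ for every $F$. For $K_5$,
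this asks how large $\mu$ can be if every large $(p,\mu)$-dense graph is to contain $K_4$. Second, the
two-sided theorems of~\cite{HHM,Morris} hold at all densities, and we do not know whether the lower
bound on $n$ in Theorem~\ref{thm:main} can be made independent of $p$ and $\alpha$.

Section~\ref{sec:tools} proves a general criterion for perfect matchings. Section~\ref{sec:expanding}
applies it to prove Theorems~\ref{thm:main} and~\ref{thm:cover}. The constructions for
Theorem~\ref{thm:upper} are in Section~\ref{sec:constr}, and Theorem~\ref{thm:exact} is proved in
Section~\ref{sec:exact}.

\section{Tools}\label{sec:tools}

Throughout this section $f\ge2$ is fixed, $\sigma=1/(8f)$, and $G$ is an $f$-graph on a set $V$ of $n$
vertices. Later, the edges of $G$ will be the vertex sets of the copies of $F$.

\begin{definition}
A vertex $v$ is \emph{$\xi$-attached} to $W\subseteq V$ if at least $\xi n^{f-1}$ edges contain $v$ and
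have all their other vertices in $W$. We call $G$ \emph{$(\tau,\xi)$-expanding} if, for every $W$ with
$|W|\ge\tau n$, at most $\tau|V\setminus W|$ vertices of $V$ are not $\xi$-attached to $W$.
\end{definition}

Taking $W=V$ shows that such a $G$ has $\delta(G)\ge\xi n^{f-1}$. The goal of this section is the
following proposition, which is proved in Section~\ref{sub:proof}. The important feature is that
$\sigma$ does not depend on $\xi$.

\begin{prop}\label{prop:matching}
There are $c>0$ and $n_0$, depending only on $f$, such that every $(\sigma,n^{-c})$-expanding $f$-graph
with $n\ge n_0$ and $f\mid n$ has a perfect matching.
\end{prop}

We use the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The connectors below
follow Lo and Markstr\"om~\cite{LoM}, and the use of lattices follows Keevash and Mycroft~\cite{KM} and
Han~\cite{Han}. To keep all bounds polynomial, we find short lattice representations by a Fourier
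argument in the spirit of Kuperberg, Lovett and Peled~\cite{KLP}. The absorbing set will be far smaller
than what a greedy matching leaves uncovered, so we round a fractional matching instead, as
in~\cite{AFHRRS}.

\subsection{Almost Perfect Matchings}

\begin{lemma}\label{lem:delete}
If $G$ is $(\sigma,\xi)$-expanding and $|Z|\le\xi n/4$, then $G-Z$ is $(2\sigma,\xi/2)$-expanding.
\end{lemma}

\begin{proof}
Let $W\subseteq V\setminus Z$ with $|W|\ge2\sigma(n-|Z|)$, so $|W|\ge\sigma n$. If
$|V\setminus W|\le\xi n/2$, then every vertex is $(\xi/2)$-attached to $W$, because two vertices lie in
at most $n^{f-2}$ common edges. Otherwise $|V\setminus W|\le2|V\setminus(Z\cup W)|$, and the assumption
on $G$ gives the required bound.
\end{proof}

\begin{lemma}\label{lem:fractional}
Let $G$ be $(2\sigma,\xi)$-expanding and put $D=\xi n^{f-1}/f^2$. There are weights $x_e\in[0,1]$ on the
edges with $\sum_{e\ni v}x_e=D$ for every vertex $v$.
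\end{lemma}

\begin{proof}
For $y\in\mathbb R^V$ write $y(e)=\sum_{v\in e}y_v$. The vectors $(\sum_{e\ni v}x_e)_{v\in V}$ with
$0\le x_e\le1$ form a compact convex set with support function $\sum_e\max\{y(e),0\}$. So it suffices to
show that this function is at least $D\sum_vy_v$ for every $y$.

For $t>0$ let $P(t)$ count the vertices with $y_v>t$, and let $Q(t)$ count those with $y_v<-t/f$. Let
$W=\{v:y_v\ge-t/f\}$. At least $P(t)-Q(t)/f$ vertices with $y_v>t$ are $\xi$-attached to $W$. Indeed, if
$|W|\ge2\sigma n$ this follows from expansion, and otherwise $P(t)\le|W|\le Q(t)/f$. An edge formed by
such a vertex and $f-1$ vertices of $W$ has $y(e)>t/f$. Hence
\[
 |\{e:y(e)>t/f\}|\ge\frac{\xi n^{f-1}}{f}\Big(P(t)-\frac{Q(t)}{f}\Big).
\]
Integrating over $t>0$ gives $f\sum_e\max\{y(e),0\}\ge(\xi n^{f-1}/f)\sum_vy_v$.
\end{proof}

We need the following case of a theorem of Ehard, Glock and Joos~\cite[Theorem 1.2]{EGJ}, obtained by
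taking a single constant weight function.

\begin{lemma}\label{lem:nibble}
Let $0<\delta<1$, put $\gamma=\delta/(50f^2)$, and let $\Delta$ be sufficiently large. Let $G'$ be an
$f$-graph with maximum degree at most $\Delta$, in which any two vertices lie in at most
$\Delta^{1-\delta}$ edges. If $\Delta^{1+\delta}\le|G'|\le\exp(\Delta^{\gamma^2})$, then $G'$ has a
matching with at least $(1-\Delta^{-\gamma})|G'|/\Delta$ edges.
\end{lemma}

\begin{lemma}\label{lem:almost}
There is $c_0=c_0(f)\in(0,1)$ such that, for large $n$, every $(2\sigma,n^{-1/5})$-expanding $f$-graph
has a matching covering all but at most $n^{1-c_0}$ vertices.
\end{lemma}

\begin{proof}
Take the weights from Lemma~\ref{lem:fractional}, so that $n^{f-5/4}\le D\le n^{f-1}/4$. Keep each edge
$e$ independently with probability $x_e$. By Chernoff's bound, some outcome $G'$ has all degrees equal
to $D\pm D^{2/3}$. Put $\Delta=D+D^{2/3}$ and $\delta=1/(2f)$. Then $\Delta^\delta\le n^{1/2}$, so
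$n^{f-2}\le\Delta^{1-\delta}$ and $|G'|\ge\Delta^{1+\delta}$. Lemma~\ref{lem:nibble} gives a matching
covering at least $(1-\Delta^{-\gamma})(1-2D^{-1/3})n$ vertices.
\end{proof}

\subsection{Connectors}

We begin with an arithmetic lemma. Write $\one_i$ for the $i$th unit vector of $\mathbb Z^m$. Let $\cR$
be a set of vectors, each of which is a sum of $f$ unit vectors. For $J\subseteq[m]$, let $J^+$ be the
set of all $i$ such that $\one_i+\one_{j_2}+\dots+\one_{j_f}\in\cR$ for some $j_2,\dots,j_f\in J$.

\begin{lemma}\label{lem:lattice}
Let $M$ be large in terms of $f$, and let $\pi$ be a probability measure on $[m]$ that gives each point
mass at least $1/M$. Suppose that
\begin{equation}\label{eq:reduced}
 1-\pi(J^+)\le\frac{1-\pi(J)}{2f}\qquad\text{whenever}\qquad\pi(J)\ge\frac1{4f}.
\end{equation}
Then for all $i,j$ there are integers $x_a$ with $|x_a|\le\lceil M^4\rceil$ and
$\sum_{a\in\cR}x_aa=\one_i-\one_j$.
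\end{lemma}

\begin{proof}
Note that $m\le M$ and $|\cR|\le M^f$. Put $\beta=1/(12fM)$, and let $\|\cdot\|$ denote distance to the
nearest integer. Define
\[
 \Theta=\{\theta\in(\mathbb R/\mathbb Z)^m:\|a\cdot\theta\|\le\beta\text{ for all }a\in\cR\}.
\]
We first show that the coordinates of any $\theta\in\Theta$ lie in one arc of length $1/6$.

The \emph{mass} of a closed arc $I$ is $\pi(J)$, where $J=\{i:\theta_i\in I\}$. An arc of length at least
one is understood to be the whole circle. Suppose that $I$ has length $\lambda\ge2\beta$ and mass at
least $1/(4f)$. If $i\in J^+$, then $-\theta_i$ is within $\beta$ of a sum of $f-1$ points of $I$. So all
these $\theta_i$ lie in one arc $I^+$ of length $f\lambda\ge(f-1)\lambda+2\beta$. By~\eqref{eq:reduced},
the mass outside $I^+$ is at most $1/(2f)$ times the mass outside $I$.

We use this twice. The arc $I^+$ has mass at least $1/2$ and is covered by $2f$ arcs of length
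$\lambda/2$, so one of those has mass at least $1/(4f)$. Starting from the whole circle and halving
repeatedly, we therefore reach an arc of length $2\beta$ and mass at least $1/(4f)$. Now apply the
operation $I\mapsto I^+$ to this arc $h$ times, where $h$ is least with $f^h\ge M$. The mass outside the
resulting arc is at most $(2f)^{-h}<1/M$, and so is zero. Its length is $2\beta f^h\le2\beta fM=1/6$, as
claimed.

Let $N=\lceil M^4\rceil$. Let the variables $x_a$ be independent, each a sum of $N$ independent variables
taking the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. Put $Y=\sum_ax_aa$. By Fourier
inversion, for $b\in\mathbb Z^m$,
\[
 \mathbb P[Y=b]=\int\phi(\theta)\cos(2\pi\,b\cdot\theta)\,d\theta,\qquad
 \phi(\theta)=\prod_{a\in\cR}\cos^{2N}(\pi\,a\cdot\theta),
\]
where $\pi$ in the trigonometric functions is the usual constant. Since $\phi\ge0$, the most likely value
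of $Y$ is $0$. As $Y$ takes at most $(2fNM^f+1)^M$ values, $\int\phi\ge e^{-O(M\log M)}$. Outside
$\Theta$ we have $\phi\le e^{-N\beta^2}=e^{-\Omega(M^2)}$. On $\Theta$ we have
$\cos2\pi(\theta_i-\theta_j)\ge1/2$. Therefore
\[
 \mathbb P[Y=\one_i-\one_j]\ge\frac12\int\phi-\frac32e^{-N\beta^2}>0. \qedhere
\]
\end{proof}

\begin{definition}
For distinct vertices $u$ and $v$, a \emph{$(u,v)$-connector} is a set $K\subseteq V\setminus\{u,v\}$ such
that both $G[K\cup\{u\}]$ and $G[K\cup\{v\}]$ have perfect matchings.
\end{definition}

\begin{lemma}\label{lem:connect}
Let $c>0$ be small in terms of $f$, let $n$ be large, and put $\xi=n^{-c}$ and $L=\xi^{-(3f+14)}$. Let $G$
be $(\sigma,\xi)$-expanding. For all distinct $u,v$ and every $Z\subseteq V$ with $|Z|\le n/L$, there is a
$(u,v)$-connector of size at most $L$ that is disjoint from $Z$.
\end{lemma}

\begin{proof}
Assume $L^2\le n$. We build the connector in pieces. Each piece must avoid $Z$, $u$, $v$ and all vertices
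chosen earlier. This \emph{forbidden set} will always have fewer than $3n/L$ vertices. Put $M=\xi^{-3}$,
$\kappa=\lceil n/M\rceil$ and $m_0=\lceil2/\xi\rceil$.

\emph{A partition.} Form a graph $\Gamma$ on $V$ by joining two vertices if at least $\xi^2n^{f-1}/9$ sets
of size $f-1$ form an edge with each of them. It has no independent set of size $m_0$. Otherwise, by
inclusion--exclusion, the number of $(f-1)$-sets would be at least
\[
 \Big(m_0\xi-\binom{m_0}{2}\frac{\xi^2}{9}\Big)n^{f-1}>n^{f-1}.
\]
By Tur\'an's theorem, every set of at least $5m_0\kappa$ vertices induces average degree at least $4\kappa$
in $\Gamma$. By Mader's theorem~\cite{Mader}, a graph of average degree at least $4\kappa$ has a
$\kappa$-connected subgraph. Removing such subgraphs repeatedly gives a partition
$V=P_1\cup\dots\cup P_m\cup B$ in which each $\Gamma[P_i]$ is $\kappa$-connected, $|P_i|>\kappa$, and
$|B|<5m_0\kappa\le\xi n/4$.

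Any two vertices $a,b$ of one part $P_i$ have a connector of size at most $2m_0f$ avoiding the forbidden
set. To see this, take a shortest $a$--$b$ path in $\Gamma[P_i]$ with no forbidden interior vertex. It is
induced, so it has fewer than $2m_0$ vertices. For each edge of the path, greedily choose a new
$(f-1)$-set that forms an edge of $G$ with both ends. These sets and the interior of the path form the
connector, since all the sets can be completed by their left ends, or all by their right ends.

\emph{Robust vectors.} Let $V'=V\setminus B$. The \emph{index vector} of a subset of $V'$ lists the sizes of
its intersections with $P_1,\dots,P_m$. Let $\cR$ consist of the vectors that are index vectors of at least
$\xi^{3f+5}n^f$ edges of $G[V']$. As $m\le M$, at most $\xi^5n^f$ edges of $G[V']$ have an index vector
outside $\cR$.

We verify~\eqref{eq:reduced} for $\pi(i)=|P_i|/|V'|\ge1/M$. By Lemma~\ref{lem:delete}, $G[V']$ is
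$(2\sigma,\xi/2)$-expanding. Let $\pi(J)\ge1/(4f)=2\sigma$, and let $W=\bigcup_{j\in J}P_j$. If at least half
of the vertices of $P_i$ are $(\xi/2)$-attached to $W$ in $G[V']$, then they give $\Omega(\xi^4n^f)$ edges.
One of these has its index vector in $\cR$, so $i\in J^+$. Hence the parts $P_i$ with $i\notin J^+$ contain
at most $4\sigma|V'\setminus W|$ vertices in total, which is~\eqref{eq:reduced}.

\emph{Connecting different parts.} Let $a\in P_i$ and $b\in P_j$. Take the integers given by
Lemma~\ref{lem:lattice}; their absolute values sum to $O(\xi^{-3f-12})$. The forbidden set has fewer than
$\xi^{3f+5}n$ vertices, so for every vector in $\cR$ there is an edge with that index vector avoiding it.
We can thus greedily choose vertex-disjoint matchings $\mathcal M^+$ and $\mathcal M^-$ that realize the
positive and the negative coefficients. Then
\[
 V(\mathcal M^+)\cup\{b\}\qquad\text{and}\qquad V(\mathcal M^-)\cup\{a\}
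\]
have the same index vector. Pair the vertices of these two sets within parts, and choose disjoint
connectors for the pairs. Let $K$ be the union of $V(\mathcal M^+)$, $V(\mathcal M^-)$ and these
connectors. To match $K\cup\{b\}$, use $\mathcal M^-$ and let the connectors take
$V(\mathcal M^+)\cup\{b\}$. The set $K\cup\{a\}$ is matched symmetrically. So $K$ is an $(a,b)$-connector of
size $O(\xi^{-3f-13})$.

Finally, by the minimum degree there are disjoint edges $\{u,a_1,\dots,a_{f-1}\}$ and
$\{v,b_1,\dots,b_{f-1}\}$ with all $a_i,b_i\in V'\setminus Z$. The vertices $a_i,b_i$, together with
disjoint $(a_i,b_i)$-connectors, form a $(u,v)$-connector. Its size is $O(\xi^{-3f-13})$, which is at most
$L$.
\end{proof}

\subsection{Absorbing Sets}

We turn connectors into an absorbing set with Montgomery's template, much as Nenadov and Pehova
do in~\cite{NP}.

\begin{lemma}[Montgomery~\cite{Mont}]\label{lem:template}
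For all large $t$ there is a bipartite graph of maximum degree at most $40$, with classes $X$ and $Y\cup R$,
where $|X|=3t$ and $|Y|=|R|=2t$, that has a perfect matching between $X$ and $Y\cup R'$ for every
$R'\subseteq R$ of size $t$.
\end{lemma}

\begin{lemma}\label{lem:absorb}
Let $c>0$ be small in terms of $f$, let $n$ be large, put $\xi=n^{-c}$, and let $G$ be
$(\sigma,\xi)$-expanding. There is a set $A$ with $|A|\le\xi n/4$ and $f\mid|A|$ such that $G[A\cup U]$ has
a perfect matching whenever $U\subseteq V\setminus A$, $|U|\le n^{1-c_0}$ and $f\mid|U|$.
\end{lemma}

\begin{proof}
Let $q=n^{-c_0/(2f)}$ and let $L$ be as in Lemma~\ref{lem:connect}. Take $c$ so small that $qL^2=o(1)$.

By the minimum degree, each vertex forms an edge with each of at least $\xi n/f$ pairwise disjoint
$(f-1)$-sets. Select vertices independently with probability $q$. By Chernoff's bound, some outcome has at
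most $2qn$ vertices and contains, for each vertex, at least $q^{f-1}\xi n/(2f)\ge fn^{1-c_0}$ of its sets.
Enlarge it to a set $R$ of size $2t$, where $f\mid t$ and $qn\le t\le qn+f$.

Take the graph from Lemma~\ref{lem:template} with this $R$. Choose a set $Y$ of size $2t$ and
$(f-1)$-sets $S_x$ for $x\in X$, all pairwise disjoint and inside $V\setminus R$. Also partition $R$ into
\emph{blocks} of size $f$. Let $\cS$ consist of the blocks and of the sets $S_x\cup\{y\}$ for all edges $xy$
of the template, where $x\in X$.

For each $S=\{s_1,\dots,s_f\}\in\cS$, choose a new edge $\{z_1,\dots,z_f\}$ and new disjoint
$(z_i,s_i)$-connectors, and let $A_S$ be their union. Both $A_S$ and $A_S\cup S$ have perfect matchings. Let
$A$ be the union of $R$, $Y$, the sets $S_x$ and the sets $A_S$. Then $|A|=O(tL)\le n/L$, so
Lemma~\ref{lem:connect} allows all these choices. Also $f\mid|A|$.

Given $U$, greedily cover its vertices by disjoint edges whose other vertices lie in $R$. This uses
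$(f-1)|U|\le t/f$ vertices of $R$, so at least $t/f$ blocks are untouched. Set aside $(t-(f-1)|U|)/f$
untouched blocks, leaving a set $R'\subseteq R$ of size $t$. The template partitions
$R'\cup Y\cup\bigcup_xS_x$ into members of $\cS$. For these members and for the blocks set aside, use the
perfect matching of $A_S\cup S$. For all other $S\in\cS$, use that of $A_S$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:matching}}\label{sub:proof}

\begin{proof}[Proof of Proposition~\ref{prop:matching}]
Let $c<1/6$ be small enough for Lemma~\ref{lem:absorb}, and take the set $A$ that it provides. By
Lemmas~\ref{lem:delete} and~\ref{lem:almost}, $G-A$ has a matching whose uncovered set $U$ has size at most
$n^{1-c_0}$. Since $f$ divides $n$ and $|A|$, it divides $|U|$. A perfect matching of $G[A\cup U]$ completes
the matching.
\end{proof}

\section{Expanding hypergraphs}\label{sec:expanding}

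Let $H$ be a $k$-graph on $V$, and let $G_F$ be the $f$-graph whose edges are the vertex sets of the copies
of $F$ in $H$. A perfect matching of $G_F$ gives a perfect $F$-packing of $H$. So, with $\sigma=1/(8f)$ and
$c$ from Proposition~\ref{prop:matching}, it suffices to show that $G_F$ is $(\sigma,n^{-c})$-expanding.
We write $\deg(v,W)=e(\{v\},W,\dots,W)$, and first control these degrees.

\begin{lemma}\label{lem:core}
Let $H$ be an $(n,p,\mu)$ $k$-graph, let $\emptyset\ne W\subseteq V$, and let $\beta,\gamma>0$ with
$\beta+\gamma<1$. Put
\[
 b=\frac{\mu n^k}{(1-\beta-\gamma)p|W|^{k-1}},
\]
and suppose $b+1\le\gamma|W|/k$. Then there is $B\subseteq V$ with $|B|\le b$ such that
$\deg(v,W\setminus B)\ge\beta p|W|^{k-1}$ for all $v\in V\setminus B$.
\end{lemma}

\begin{proof}
Starting from $W$, delete one at a time vertices whose degree into the current set is less than
$\beta p|W|^{k-1}$. Stop when no such vertex remains or more than $b$ have been deleted. The final set $W'$
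satisfies $|W'|^{k-1}\ge(1-\gamma)|W|^{k-1}$. Let $B$ consist of all $v\in V$ with
$\deg(v,W')<\beta p|W|^{k-1}$. It contains every deleted vertex, and
\[
 \beta p|B||W|^{k-1}\ge e(B,W',\dots,W')\ge(1-\gamma)p|B||W|^{k-1}-\mu n^k .
\]
So $|B|\le b$. Hence the process stopped for the first reason, and $W'=W\setminus B$.
\end{proof}

\begin{lemma}\label{lem:cases}
Let $0<\eta<1$, and let $\eps$ and $1/n$ be small in terms of $k$, $f$ and $\eta$. Let $H$ be an
$(n,p,\mu,\alpha)$ $k$-graph with $\mu\le\eps p\alpha$, and let $|W|\ge\sigma n$. Then there is
$W'\subseteq W$ with $|W'|\ge|W|/2$ such that $\deg(v,W')\ge\frac23p|W|^{k-1}$ for all $v\in W'$, and one of
the following holds.
\begin{itemize}
\item[(a)] All but at most $\sigma|V\setminus W|$ vertices $v\in V$ satisfy
$\deg(v,W')\ge\frac23p|W|^{k-1}$.
\item[(b)] We have $|W'|\ge(1-\frac{\eta}{2k})n$, and every $v\in V$ satisfies
$\deg(v,W')\ge(1-\frac23\eta)\alpha n^{k-1}$.
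\end{itemize}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:core} with $\beta=2/3$ and $\gamma=1/6$, and put $W'=W\setminus B$. For small $\eps$ we
have $|B|\le\sigma\eta\alpha n/(4k)$. If $|V\setminus W|\ge\eta\alpha n/(4k)$, then (a) holds. Otherwise
$|V\setminus W'|\le\eta\alpha n/(2k)$. In that case every $v$ has
\[
 \deg(v,W')\ge(1-\eta/6)\alpha n^{k-1}-(k-1)|V\setminus W'|n^{k-2},
\]
which gives (b).
\end{proof}

Both parts of Theorem~\ref{thm:main} assume $\mu\le\eps p\alpha$, since $\ell,d\ge1$. For their proofs we
apply Lemma~\ref{lem:cases} with $\eta=1/2$, and put
\[
 q=\tfrac12\sigma^{k-1}\min\{p,\alpha\}.
\]
Call $v\in V$ \emph{good} if $\deg(v,W')\ge qn^{k-1}$. All vertices of $W'$ are good, and at most
$\sigma|V\setminus W|$ vertices of $V$ are not. It remains to show that each good vertex is
$n^{-c}$-attached to $W'$ in $G_F$. By choosing $C$ large, we may assume that $n$ exceeds any fixed power of
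$1/q$.

\subsection{Packing Forests}

\begin{proof}[Proof of Theorem~\ref{thm:main} for forests]
Let $v$ be good. Order the edges of $F$ as in the definition of a forest, and map a vertex of the first edge
to $v$. Embed the edges in order, placing all other vertices in $W'$. If an edge has no embedded vertex,
first map one of its vertices to any unused vertex of $W'$, and treat isolated vertices in the same way.
Each such step has at least $qn/2$ choices. An edge with one embedded vertex can be completed in at least
$qn^{k-1}-kfn^{k-2}\ge qn^{k-1}/2$ ways, because the image of that vertex is good. We obtain at least
$(q/2)^fn^{f-1}$ embeddings, and so at least $n^{f-1-c}$ edges of $G_F$.
\end{proof}

\subsection{Packing Linear Hypergraphs}

We count copies by removing one edge at a time, following Kohayakawa, Nagle, R\"odl and
Schacht~\cite{KNRS}. The exponents in~\cite{HHM} rely on upper bounds for the counts of subgraphs. We have
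no such bounds, so we compare successive counts, as in the proof of the Lov\'asz Local Lemma.

\begin{lemma}\label{lem:count}
Let $F$ be linear, and let $r$ be the vertex in the definition of $d$. Let $H$ be an $(n,p,\mu)$ $k$-graph,
and let $v\in V$ and $U\subseteq V$ satisfy $\deg(v,U)\ge qn^{k-1}$, where $0<q\le p$. Suppose that
\begin{equation}\label{eq:count}
 \mu\le\frac{1}{2(2k)^\ell}\Big(\frac{|U|}{n}\Big)^kp^{\ell+1}\Big(\frac qp\Big)^d .
\end{equation}
Map $r$ to $v$, and map the other vertices of $F$ independently and uniformly into $U$. Then, with
probability at least $(q/2)^{|F|}$, every edge of $F$ is mapped onto an edge of $H$.
\end{lemma}

\begin{proof}
Start with the $(k-1)$-graph of all subsets of $U$ that form an edge with $v$. Whenever some $(k-2)$-set lies
in a positive number of its edges, but in fewer than $qn/(2k)$, delete those edges. This removes at most
$qn^{k-1}/2$ ordered tuples. Call the result $\Lambda$.

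Let $E_0$ be the set of edges of $F$ through $r$. An edge $e\in E_0$ is \emph{satisfied} if
$e\setminus\{r\}$ is mapped onto an edge of $\Lambda$. Any other edge is \emph{satisfied} if it is mapped
onto an edge of $H$. For $E_0\subseteq E\subseteq E(F)$, let $t(E)$ be the probability that all edges of $E$
are satisfied. By linearity, $t(E_0)\ge(q/2)^{|E_0|}$. The lemma follows once we prove, by induction on
$|E|$, that
\begin{equation}\label{eq:ratio}
 t(E)\ge\frac p2\,t(E\setminus\{e\})\qquad\text{for all }e\in E\setminus E_0 .
\end{equation}

Suppose that $e$ meets $j\le d$ edges of $E_0$. Let $E'$ be obtained from $E\setminus\{e\}$ by deleting the
edges outside $E_0$ that meet $e$. There are at most $\ell-j$ of them, so the induction hypothesis gives
\[
 t(E')\le(2/p)^{\ell-j}\,t(E\setminus\{e\}).
\]

Expose the images of the vertices outside $e$. Call the outcome \emph{viable} if every edge of $E$ disjoint
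from $e$ is satisfied, and each edge of $E_0$ meeting $e$ can still be satisfied. Other outcomes contribute
nothing to $t(E)$ or to $t(E\setminus\{e\})$. The $j$ edges of $E_0$ that meet $e$ do so in distinct single
vertices. By the choice of $\Lambda$, a viable outcome therefore extends to satisfy $E'$ with probability at
least $(q/2k)^j$. Hence
\[
 \mathbb P[\text{viable}]\le(2k/q)^j\,t(E')\le(2k)^\ell p^{-\ell}(p/q)^d\,t(E\setminus\{e\}).
\]

Fix a viable outcome. Every edge of $E\setminus\{e\}$ has at most one vertex in $e$. So the images of $e$ that
satisfy $E\setminus\{e\}$ form a product $X_1\times\dots\times X_k$. At least $p|X_1|\cdots|X_k|-\mu n^k$ of
them also satisfy $e$. Averaging gives
\[
 t(E)\ge p\,t(E\setminus\{e\})-\mu(n/|U|)^k\,\mathbb P[\text{viable}],
\]
and~\eqref{eq:count} now yields~\eqref{eq:ratio}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for linear $F$]
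Let $v$ be good. We have $|W'|\ge\sigma n/2$ and $q/p=\frac12\sigma^{k-1}\min\{1,\alpha/p\}$.
So~\eqref{eq:count} holds with $U=W'$ if $\eps$ is small in terms of $F$. The random map in
Lemma~\ref{lem:count} fails to be injective with probability at most $f^2/|W'|\le\frac12(q/2)^{|F|}$. Thus
there are at least $\frac12(q/2)^{|F|}|W'|^{f-1}$ embeddings of $F$ that send $r$ to $v$ and the other
vertices into $W'$. They give at least $n^{f-1-c}$ edges of $G_F$.
\end{proof}

\subsection{Packing Arbitrary Hypergraphs}

Here we use the known fact that denseness passes to samples; see also~\cite{Lang}.

\begin{lemma}\label{lem:sample}
Let $\gamma>0$, let $s$ be large in terms of $k$ and $\gamma$, and let $n$ be large in terms of $s$. A
uniformly random $s$-set of vertices in an $(n,p,\mu)$ $k$-graph induces a $(p,\mu+\gamma)$-dense $k$-graph
with probability at least $3/4$.
\end{lemma}

\begin{proof}
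Let $\gamma'$ be small in terms of $k$ and $\gamma$. By the weak regularity lemma~\cite{FK}, the adjacency
array is the sum of two arrays. The first takes values in $[0,1]$ and is constant on the products of the
classes of a partition of bounded size. The second is bounded, and its sum over any product of $k$ sets has
absolute value at most $\gamma'n^k$.

The first array satisfies the denseness inequality with error $\mu+\gamma'$. By multilinearity, it satisfies
it with error $\mu+\gamma/2$ on any sample that meets the classes in nearly the right proportions, and this
happens with probability at least $0.9$. By the sampling theorem for the cut norm~\cite{AFKK}, with
probability at least $0.9$ the sum of the second array over any product of $k$ subsets of the sample has
absolute value at most $\gamma s^k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Fix $p$, $\alpha$, and a positive $\mu$ below the stated minimum. Let $H$ be an $(n,p,\mu,\alpha)$ $k$-graph
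with $n$ large and $f\mid n$. Let $|W|\ge\sigma n$, and apply Lemma~\ref{lem:cases}. In case~(a), let $v$ be
any vertex satisfying the degree bound there, and put
\[
 \mu'=(2/\sigma)^k\mu,\qquad\alpha'=p/2,\qquad\alpha''=2p/3.
\]
In case~(b), let $v$ be any vertex, and put
\[
 \mu'=\mu/(1-\eta),\qquad\alpha'=(1-\eta)\alpha,\qquad\alpha''=(1-\tfrac23\eta)\alpha.
\]
In both cases $H[W']$ is $(p,\mu')$-dense, and every $x\in W'\cup\{v\}$ has
$\deg(x,W')\ge\alpha''|W'|^{k-1}$. Also $\alpha''>\alpha'$, and $\mu'<\nu_F(p,\alpha')$ if
$\eps\le(\sigma/2)^k$.

Fix $\mu''$ with $\mu'<\mu''<\nu_F(p,\alpha')$. Let $s$ be a large multiple of $f$, independent of $n$, $W$
and $v$. Let $S$ consist of $v$ and a random $(s-1)$-subset of $W'\setminus\{v\}$. By Azuma's inequality and a
union bound, $\delta(H[S])\ge\alpha'\binom{s}{k-1}$ with probability $1-se^{-\Omega(s)}$. One vertex affects
the error term by only $O(1/s)$. So Lemma~\ref{lem:sample} shows that $H[S]$ is an $(s,p,\mu'',\alpha')$
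$k$-graph with probability at least $1/2$. In that event $v$ lies in a copy of $F$ inside $S$.

A given $(f-1)$-subset of $W'\setminus\{v\}$ lies in $S$ with probability $O((s/n)^{f-1})$. Hence $v$ lies in
$\Omega((n/s)^{f-1})\ge n^{f-1-c}$ edges of $G_F$ whose other vertices are in $W$. So $G_F$ is
$(\sigma,n^{-c})$-expanding, and Proposition~\ref{prop:matching} applies.
\end{proof}

\section{Avoiding perfect $F$-packings}\label{sec:constr}

In this section $0<\alpha\le1/(4kf)$ and $n$ is a large multiple of $f$. We use a simple observation: if at
most $\beta n^k$ ordered $k$-tuples of vertices fail to be edges, then the $k$-graph is $(p,p\beta)$-dense for
every $p$.

\begin{constr}
Define two $k$-graphs on $n$ vertices.
\begin{itemize}
\item For $H_1$, take disjoint sets $S$ and $T$ with $|T|=\lceil\alpha n\rceil$ and $|S|=f|T|$. The edges are
the $k$-sets that avoid $S$ or meet $T$.
\item For $H_2$, take a set $S$ of size $\lceil\alpha n\rceil$ and a vertex $v\notin S$. The edges through $v$
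are the $k$-sets that contain $v$ and meet $S$. The other edges are the $k$-sets that avoid $v$ and are not
contained in $S$.
\end{itemize}
\end{constr}

Both have minimum degree at least $\alpha\binom{n}{k-1}$. By the observation, $H_1$ is
$(p,kfp\alpha+o(1))$-dense and $H_2$ is $(p,p\alpha^k+o(1))$-dense.

\begin{lemma}\label{lem:gadget}
For each $k\ge2$ there is a linear $k$-graph $F$ with no isolated vertices such that no copy of $F$ in $H_2$
contains $v$.
\end{lemma}

\begin{proof}
By Erd\H os and Hajnal~\cite{EH}, there is a linear $k$-graph $F_0$ in which every colouring of the vertices
with $k-1$ colours has a monochromatic edge. Define a linear $k$-graph $F_1$ on
$\{r\}\cup(V(F_0)\times[k-1])$ as follows. It has the edge $\{r\}\cup(\{x\}\times[k-1])$ for each
$x\in V(F_0)$, and a copy of $F_0$ on each layer $V(F_0)\times\{j\}$.

Suppose that $F_1$ embeds in $H_2$ with $r$ mapped to $v$. For each $x$, some $(x,j)$ is mapped into $S$;
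give $x$ the colour $j$. A monochromatic edge of $F_0$ yields an edge of $H_2$ inside $S$, which is
impossible.

Now identify $V(F_1)$ with a subset of some $\mathbb Z_N$ in which all nonzero differences are distinct. Let
$F$ be the union of all translates of $F_1$. Two translates share at most one vertex, so $F$ is linear. Every
vertex of $F$ plays the role of $r$ in some translate, so none can be mapped to $v$.
\end{proof}

\begin{lemma}\label{lem:alon}
There is an absolute constant $C_0$ such that, for every $0<p<1$ and all large $n$, there is a triangle-free
$(n,p,C_0p^3)$ graph.
\end{lemma}

\begin{proof}
For $m=8^j$ with $3\nmid j$, Alon~\cite{Alon} constructed a regular triangle-free graph on $m$ vertices with
density $\rho=\Theta(m^{-1/3})$ and all nontrivial eigenvalues of absolute value at most $\lambda=O(m^{1/3})$.
By the expander mixing lemma,
\[
 e(X,Y)\ge\rho|X||Y|-\lambda\sqrt{|X||Y|}\ge\frac\rho2|X||Y|-\frac{\lambda^2}{2\rho},
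\]
so this graph is $(\rho/2,O(\rho^3))$-dense. For small $p$, choose $j$ with $2p\le\rho=O(p)$, and take a
balanced blow-up on $n$ vertices. By multilinearity this changes the error term by $o(1)$. For $p$ bounded
away from zero, the empty graph will do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
(i) As $F$ has no isolated vertices, every copy of $F$ in $H_1$ that meets $S$ also meets $T$. So an
$F$-packing covers at most $(f-1)|T|<|S|$ vertices of $S$.

(ii) For $k=2$, the vertex $v$ lies in no triangle of $H_2$. The second assertion follows from
Lemma~\ref{lem:gadget}.

(iii) Take the graph from Lemma~\ref{lem:alon} on $n-\lceil\alpha n\rceil$ vertices, and add
$\lceil\alpha n\rceil$ vertices adjacent to all others. The result is $(p,C_0p^3+o(1))$-dense and has minimum
degree at least $\alpha n$. Every triangle uses one of the fewer than $n/3$ new vertices, so there is no
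perfect $K_3$-packing.

For $K_4$, take $H_2$ with $k=2$ and place the graph from Lemma~\ref{lem:alon} on $S$. The result is
$(p,C_0p^3\alpha^2+o(1))$-dense. The neighbourhood of $v$ is triangle-free, so $v$ lies in no $K_4$.
\end{proof}

\section{Perfect Matchings and Triangles}\label{sec:exact}

We now prove Theorem~\ref{thm:exact}. The main step is to cover a small set of vertices by a matching with no
loss in the constant. Throughout, $p\in(0,1)$ and $\eta\in(0,1/10)$ are fixed, $\alpha$ is small in terms of
$k$, $p$ and $\eta$, and $n$ is large.

\begin{lemma}\label{lem:smallset}
Let $H$ be an $n$-vertex $k$-graph with $\delta(H)\ge\alpha\binom{n}{k-1}$, and let $B\subseteq V(H)$ have size
at most $(1-3\eta)\alpha n/(k-1)$. Then some matching with at most $|B|$ edges covers $B$.
\end{lemma}

\begin{proof}
Call $x$ and $y$ \emph{partners} if $e(\{x\},\{y\},V,\dots,V)\ge k\alpha n^{k-2}$. For $k=2$ this just means
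that they are adjacent. Choose a maximal family of disjoint pairs of partners inside $B$, and let $B_1$ be
its union.

Suppose that $x\in B\setminus B_1$ has at least $|B|$ partners. Its partners in $B$ all lie in $B_1$, so at
least $|B\setminus B_1|$ of them lie outside $B$. We can therefore greedily pair all such vertices $x$ with
distinct partners outside $B$.

Next, extend the pairs one at a time to disjoint edges, adding no further vertex of $B$. At any time at most
$k|B|$ vertices must be avoided. They exclude at most $(k-2)k|B|n^{k-3}<k\alpha n^{k-2}$ of the tuples that
extend a pair, so this is possible.

Each vertex $x\in B$ that is still uncovered has fewer than $|B|$ partners. Among the tuples counted by
$\deg(x,V)$, the number containing no partner of $x$ is thus at least
\[
 (1-\eta)\alpha n^{k-1}-(k-1)|B|n^{k-2}\ge2\eta\alpha n^{k-1}.
\]
Any one vertex lies in at most $k^2\alpha n^{k-2}$ of these tuples. So a set of $k|B|$ vertices meets only
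$O(\alpha^2n^{k-1})$ of them, and the remaining vertices of $B$ can be covered greedily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
\emph{Matchings, lower bound.} Let $H$ be an $(n,p,\mu,\alpha)$ $k$-graph with $k\mid n$ and
$\mu=(1-5\eta)p\alpha/(k-1)$. Apply Lemma~\ref{lem:core} with $W=V$ and $\beta=\gamma=\eta$. It gives a set $B$
with
\[
 |B|\le\frac{\mu n}{(1-2\eta)p}\le\frac{(1-3\eta)\alpha n}{k-1}
\]
such that $\deg(v,V\setminus B)\ge\eta pn^{k-1}$ for all $v\notin B$. Cover $B$ using
Lemma~\ref{lem:smallset}, and delete the at most $k|B|$ covered vertices. Every remaining vertex has degree at
least $(\eta p-k\alpha)n^{k-1}$ into the remaining set. So what is left is an $(n',p,2^k\mu,\eta p/2)$ $k$-graph
with $n'\ge n/2$ and $k\mid n'$. As $\alpha$ is small, Theorem~\ref{thm:main} gives it a perfect matching.

\emph{Matchings, upper bound.} Put $t=(1+\eta)\alpha/(k-1)$, and take a set $S$ of odd size $tn+O(1)$. Let the
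edges be the $k$-sets that meet $S$ in an even number of vertices. There is no perfect matching, and the
minimum degree is at least
\[
 \big((k-1)t(1-t)^{k-2}-o(1)\big)\binom{n}{k-1}\ge\alpha\binom{n}{k-1}.
\]
Given $X_1,\dots,X_k$, put $x_i=|X_i\setminus S|/n$. Then
\[
 n^{-k}\big(p|X_1|\cdots|X_k|-e(X_1,\dots,X_k)\big)\le p\prod_i(x_i+t)-\prod_ix_i+o(1).
\]
The right side is multilinear, so its maximum on $[0,1]^k$ is attained at a corner. At $(1,\dots,1)$ it is
negative, since $t$ is small. At every other corner it is at most $pt(1+t)^{k-1}+o(1)$. Hence
$\mu_{K_k^k}(p,\alpha)\le pt(1+t)^{k-1}$. Since $\eta$ is arbitrary, the two bounds prove the first formula.

\emph{Triangles.} If $\mu<pa^2$, then every set of at least $an$ vertices in a $(p,\mu)$-dense graph contains an
edge. Applying this to neighbourhoods gives $\nu_{K_3}(p,a)\ge pa^2$ for all $a\in(0,1)$. By
Theorem~\ref{thm:cover},
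\[
 \mu_{K_3}(p,\alpha)\ge\min\{\eps p\alpha,\ \eps p^3/4,\ (1-\eta)^3p\alpha^2\}=(1-\eta)^3p\alpha^2
\]
for small $\alpha$. The matching upper bound is Theorem~\ref{thm:upper}(ii).
\end{proof}

\end{document}
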